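\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Random forests with prescribed degrees]{A short proof of the scaling limit of random forests with prescribed degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei proved that a uniform plane forest with a prescribed degree sequence of finite variance, having $n$ vertices and of order $\sqrt n$ trees, converges after rescaling to the real trees coded by the excursions of a Brownian first passage bridge above its minimum. We give a short proof of this theorem. It rests on one inequality, obtained by contracting a path, which compares the ancestors of a fixed vertex with an i.i.d.\ sample. No limit theorem or height bound for random trees is used. The convergence is obtained in the supremum Gromov--Hausdorff--Prokhorov metric, without Lei's additional condition on the largest degree.
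\end{abstract}

\maketitle

\section{Introduction}

Since the work of Aldous \cite{Al93}, many large random trees have been shown to resemble the Brownian continuum random tree. Broutin and Marckert \cite{BM} proved this for uniform trees with given degrees in the finite variance regime, and Lei \cite{Lei} found the corresponding limit for forests with of order $\sqrt n$ trees. The purpose of this paper is to give a simpler proof of Lei's theorem.

The proof in \cite{Lei} treats the trees one at a time. Martingale inequalities control their random degree sequences. The theorem of \cite{BM} is then applied to the large trees, and the height bound of Addario-Berry \cite{AB}, with a dyadic decomposition, to the small ones. More general degrees were studied later. Marzouk \cite{Mar22} obtained the limit of the subforest spanned by finitely many random vertices, and Blanc-Renaudie \cite{BR} proved Gromov--Hausdorff--Prokhorov limit theorems for trees by stick-breaking.

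We treat the whole forest at once, by showing that its height process is uniformly close to a multiple of its reflected Lukasiewicz walk. This approach goes back to Marckert and Mokkadem \cite{MM}. The plan of first handling a typical vertex and then bounding oscillations is that of \cite{BM}. Comparing ancestral lines with samples drawn with replacement is an idea of Marzouk \cite{Mar18,Mar22}, who built on the backbone decomposition of \cite{BM}; see also \cite{ABHK}. Our Lemma~\ref{lem:line} is a variant of his spinal decompositions, and Lemma~\ref{lem:all} is a version of an estimate that he uses to control labels on trees.

The simplification comes from the form of Lemma~\ref{lem:line}. It prescribes only the nearest ancestors of a fixed vertex, and says nothing about the height of that vertex. The probability involved is then just $1/((n-1)\cdots(n-k))$, and the resulting inequality can be applied at a stopping time. Both halves of the plan follow from it in a few lines, one by Kolmogorov's inequality and the other by Markov's inequality. Apart from textbook facts, we quote only the invariance principle for sampling without replacement and an identity for Brownian bridges. Both are stated in Section~\ref{sec:walk}, and both are also inputs to \cite{Lei}.

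\subsection{Definitions and notation}

\subsection*{Plane trees and forests}
A plane forest is a finite sequence of finite rooted trees in which the children of each vertex are ordered, from oldest to youngest. The \emph{degree} $\deg(v)$ of a vertex is its number of children. A \emph{degree sequence} is a sequence $\mathbf s=(s^{(i)},i\ge0)$ of non-negative integers with
\[
n=\sum_i s^{(i)}<\infty,\qquad c=\sum_i(1-i)s^{(i)}\ge1 .
\]
We write $\Delta=\max\{i:s^{(i)}>0\}$, and $\mathbb F(\mathbf s)$ for a uniform plane forest with $s^{(i)}$ vertices of degree $i$ for every $i$. It has $n$ vertices and $c$ trees.

Write $u\preceq v$ if $u$ equals $v$ or is an ancestor of $v$, and let $H(v)$ be the distance from $v$ to the root of its tree. For a non-root vertex $u$, let $r(u)$ be its number of younger siblings, and put
\[
R(v)=\sum_{u\preceq v,\ u\text{ not a root}} r(u).
\]
List the vertices as $u_0,\dots,u_{n-1}$ in depth-first order, tree after tree. Set $H_i=H(u_i)$, $R_i=R(u_i)$ and $H_n=R_n=0$. The \emph{Lukasiewicz walk} is $S(i)=\sum_{j<i}(\deg(u_j)-1)$, interpolated linearly on $[0,n]$. It codes the forests with degree sequence $\mathbf s$ bijectively by the walks that have $s^{(i)}$ steps equal to $i-1$ and first hit $-c$ at time $n$ \cite[Chapter 6]{Pit}.

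We need two familiar formulae. The first is
\begin{equation}\label{eq:RS}
R_i=S(i)-\min_{j\le i}S(j),\qquad 0\le i\le n .
\end{equation}
Indeed, just before $u_i$ is visited, there are $c+S(i)$ unvisited vertices that are roots or children of visited vertices. These are $u_i$, the siblings counted by $R_i$, and the roots of the later trees. So $S(i)=R_i-(k-1)$ when $u_i$ lies in the $k$th tree. As $R$ is non-negative and vanishes at roots, \eqref{eq:RS} follows. The second is that, for $i\le j$ with $u_i,u_j$ in the same tree, the graph distance satisfies
\begin{equation}\label{eq:dist}
\Big|d_{gr}(u_i,u_j)-\Big(H_i+H_j-2\min_{i\le k\le j}H_k\Big)\Big|\le2 .
\end{equation}
This holds because the minimum exceeds the height of the last common ancestor by $0$ or $1$.

\subsection*{First passage bridge}
For a continuous function $f$, write $\underline f(t)=\min_{[0,t]}f$. Let $B$ be a standard Brownian motion, let $q_t$ be the density of $B(t)$, and fix $\lambda>0$. The \emph{first passage bridge} $F=F^{br}_\lambda$ is the continuous process on $[0,1]$ with $F(1)=-\lambda$ whose law on $[0,s]$, for each $s<1$, has density
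\[
\frac{q'_{1-s}(-\lambda-B(s))}{q'_1(-\lambda)}\,\mathbf 1_{\{\underline B(s)>-\lambda\}}
\]
with respect to the law of $B$. Let $Y=F-\underline F$. The components of $\{Y>0\}$ are the \emph{excursion intervals}. Almost surely:
\begin{itemize}
\item[(F1)] $Y>0$ on every open interval on which $\underline F$ is constant;
\item[(F2)] there are infinitely many excursion intervals, and their lengths are distinct.
\end{itemize}
To see this, recall the corresponding facts for $B$ (see \cite{RY}). The excursion intervals of $B-\underline B$ are exactly the maximal open intervals on which $\underline B$ is constant. They are the jump intervals of the first passage process, a stable subordinator of index $1/2$, whose L\'evy measure is infinite and has no atoms. By absolute continuity, (F1) holds on $[0,s]$, and (F2) holds for the excursions completed by time $s$, for every rational $s\in(0,1)$. This suffices, since $F>-\lambda=F(1)$ on $[0,1)$, so that every excursion ends before time $1$.

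Let $I_1,I_2,\dots$ be the excursion intervals in decreasing order of length. Let $\gamma_l$ be the restriction of $Y$ to the closure of $I_l$, translated to start at time $0$.

\subsection*{Gromov--Hausdorff--Prokhorov distance}
Let $\cX=(X,d,\emptyset,\mu)$ and $\cX'=(X',d',\emptyset',\mu')$ be compact rooted metric spaces with finite measures. As in \cite{ADH}, $d_{GHP}(\cX,\cX')$ is the infimum, over isometric embeddings into a common Polish space, of the sum of the distance between the roots, the Hausdorff distance and the Prokhorov distance. Let $\cZ$ be the one-point space with zero mass. Let $\mathbb L_\infty$ be the set of sequences $(\cX_l,l\ge1)$ with $d_{GHP}(\cX_l,\cZ)\to0$, with the metric $d^\infty_{GHP}=\sup_l d_{GHP}(\cX_l,\cX_l')$. Finite sequences are padded with copies of $\cZ$.

We use two standard bounds. Placing $\cZ$ at the root gives
\begin{equation}\label{eq:G1}
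d_{GHP}(\cX,\cZ)\le\max_{x\in X}d(\emptyset,x)+\mu(X).
\end{equation}
Next, let $\phi:[0,1)\to X$ and $\phi':[0,1)\to X'$ be measurable surjections that send $0$ to the roots and Lebesgue measure to $\mu/\mu(X)$ and $\mu'/\mu'(X')$. If $\eps>0$ and $|d(\phi(s),\phi(t))-d'(\phi'(s),\phi'(t))|\le2\eps$ for all $s,t$, then
\begin{equation}\label{eq:G2}
d_{GHP}(\cX,\cX')\le3\eps+|\mu(X)-\mu'(X')| .
\end{equation}
Indeed, putting $x\in X$ and $x'\in X'$ at distance $\eps+\inf_s\{d(x,\phi(s))+d'(\phi'(s),x')\}$ defines a metric on the disjoint union. In this metric $\phi(s)$ and $\phi'(s)$ are at distance $\eps$ for every $s$. So the three terms are at most $\eps$, $\eps$ and $\eps+|\mu(X)-\mu'(X')|$.

\subsection*{Real trees}
For a function $g$ on an interval and $s\le t$, put
\[
d_g(s,t)=d_g(t,s)=g(s)+g(t)-2\inf_{[s,t]}g .
\]
If $g:[0,\zeta]\to[0,\infty)$ is continuous and vanishes at $0$ and $\zeta$, then $\cT_g$ is the quotient of $[0,\zeta]$ by the pseudometric $d_g$. It is rooted at the class of $0$ and carries the image of Lebesgue measure. This is the compact real tree coded by $g$; see \cite{LG}.

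\subsection{Statement of the main theorem}
Let $(\mathbf s_\kappa,\kappa\ge1)$ be degree sequences, with parameters $n_\kappa\to\infty$, $c_\kappa$ and $\Delta_\kappa$, and put $p_\kappa^{(i)}=s_\kappa^{(i)}/n_\kappa$. Given numbers $\sigma_\kappa>0$, let $\cT_{\kappa,l}$ be the $l$th largest tree of $\mathbb F(\mathbf s_\kappa)$, with ties broken by any rule. We equip it with its root, the distance $\frac{\sigma_\kappa}{2\sqrt{n_\kappa}}\,d_{gr}$, and mass $1/n_\kappa$ at each vertex.

\begin{thm}\label{thm:main}
Let $\mathbf p=(p^{(i)},i\ge0)$ be a probability distribution with $p^{(1)}<1$. Suppose that $p^{(i)}_\kappa\to p^{(i)}$ for every $i$, and that $\sum_i i^2p_\kappa^{(i)}\to\sum_i i^2p^{(i)}<\infty$. Put $\sigma^2=\sum_i(i-1)^2p^{(i)}$, and suppose that
\[
\sigma_\kappa\to\sigma,\qquad \frac{c_\kappa}{\sigma_\kappa\sqrt{n_\kappa}}\to\lambda\in(0,\infty).
\]
Then, as $\kappa\to\infty$,
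\[
(\cT_{\kappa,l},\,l\ge1)\xrightarrow{\ d\ }(\cT_{\gamma_l},\,l\ge1)
\]
in $(\mathbb L_\infty,d_{GHP}^\infty)$, and in particular for the product topology.
\end{thm}

This contains both main theorems of \cite{Lei} (Theorems 1.5 and 1.6 of the arXiv version). There, convergence in $\mathbb L_\infty$ is proved under the further assumption that $\Delta_\kappa=O(n_\kappa^{(1-\eps)/2})$ for some $\eps>0$.

\begin{rmk}\label{rmk:deg}
The hypotheses imply that $\mathbf p$ has mean $1$ and variance $\sigma^2>0$, that $\Delta_\kappa=o(\sqrt{n_\kappa})$, and that $\sum_i(i-1)^2p_\kappa^{(i)}$ and $\sum_i i(i-1)p_\kappa^{(i)}$ both tend to $\sigma^2$. This is checked in the appendix.
\end{rmk}

\begin{rmk}
In the arXiv version of \cite{Lei}, $\sigma^2(\mathbf p)$ is defined as $\sum_i i^2p^{(i)}$. It has to be read as $\sum_i i^2p^{(i)}-1$, which is the quantity used in the proof of Proposition 4.1 there, and in \cite{BM}. The assumption that $\sigma(\mathbf p_\kappa)\to\sigma(\mathbf p)$ is the same under either reading.
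\end{rmk}

\subsection{Key ingredients of the proof}
From now on we assume the hypotheses of Theorem~\ref{thm:main}, take $\kappa$ large, and write $n,c,\Delta$ for $n_\kappa,c_\kappa,\Delta_\kappa$. The symbols $S,H,R$ refer to $\mathbb F(\mathbf s_\kappa)$. For $t\in[0,1]$, put
\[
f_\kappa(t)=\frac{S(nt)}{\sigma_\kappa\sqrt n},\qquad Y_\kappa=f_\kappa-\underline{f_\kappa},\qquad h_\kappa(t)=\frac{\sigma_\kappa}{2\sqrt n}H_{\lfloor nt\rfloor}.
\]
By \eqref{eq:RS}, $Y_\kappa(i/n)=R_i/(\sigma_\kappa\sqrt n)$. The first ingredient is the convergence of the walk.

\begin{prop}\label{prop:walk}
We have $f_\kappa\xrightarrow{d}F$ in $C[0,1]$.
\end{prop}

The second is the heart of the matter.

\begin{prop}\label{prop:height}
We have $n^{-1/2}\max_{i}\big|R_i-\frac{\sigma_\kappa^2}{2}H_i\big|\to0$ in probability.
\end{prop}

The third is deterministic. It is a simple relative of the lemmas on excursions in \cite{Al97,CL}. To a tree with vertices $u_i,\dots,u_{j-1}$ we associate the \emph{tree interval} $(i/n,j/n)$, whose length is the mass of the tree. Let $J_{\kappa,l}$ be the tree interval of $\cT_{\kappa,l}$. Convergence of intervals means convergence of their endpoints.

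\begin{lem}\label{lem:int}
If $f_\kappa\to F$ uniformly and \textup{(F1)}, \textup{(F2)} hold, then $J_{\kappa,l}\to I_l$ for every $l$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The walk determines the forest. So, by Proposition~\ref{prop:walk} and Skorokhod's theorem, we may realize all the forests on one probability space so that $f_\kappa\to F$ uniformly, almost surely. Then $Y_\kappa\to Y$ uniformly, and Proposition~\ref{prop:height} gives
\[
e_\kappa:=\|h_\kappa-Y\|_\infty\to0\quad\text{in probability}.
\]

Fix $l$, and write $J_{\kappa,l}=(x,x+\zeta)$ and $I_l=(x',x'+\zeta')$. For $s\in[0,1)$, let $\phi(s)=u_{\lfloor n(x+\zeta s)\rfloor}$, and let $\phi'(s)$ be the class of $\zeta's$ in $\cT_{\gamma_l}$. Put
\[
g(s)=h_\kappa(x+\zeta s),\qquad g'(s)=Y(x'+\zeta's).
\]
By \eqref{eq:dist}, the distance between $\phi(s)$ and $\phi(t)$ in $\cT_{\kappa,l}$ is within $\sigma_\kappa/\sqrt n$ of $d_g(s,t)$. The distance between $\phi'(s)$ and $\phi'(t)$ equals $d_{g'}(s,t)$. Hence \eqref{eq:G2} applies with $2\eps=4\|g-g'\|_\infty+\sigma_\kappa/\sqrt n$. By Lemma~\ref{lem:int} and the uniform continuity of $Y$, we have $|\zeta-\zeta'|\to0$ and $\|g-g'\|_\infty\le e_\kappa+o(1)$. Thus
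\begin{equation}\label{eq:large}
d_{GHP}(\cT_{\kappa,l},\cT_{\gamma_l})\to0\quad\text{in probability, for every }l.
\end{equation}

Let $\omega$ be the modulus of continuity of $Y$, and let $l>L$. The intervals $I_l$ and $J_{\kappa,l}$ (if the latter exists) have length at most $1/L$. The functions $Y$ and $h_\kappa$ vanish at their respective left endpoints. So \eqref{eq:G1} gives
\[
d_{GHP}(\cT_{\gamma_l},\cZ)\le\omega(1/L)+1/L,\qquad d_{GHP}(\cT_{\kappa,l},\cZ)\le\omega(1/L)+1/L+2e_\kappa .
\]
In particular $(\cT_{\gamma_l},l\ge1)\in\mathbb L_\infty$, and
\[
\sup_{l\ge1}d_{GHP}(\cT_{\kappa,l},\cT_{\gamma_l})\le\max_{l\le L}d_{GHP}(\cT_{\kappa,l},\cT_{\gamma_l})+2\omega(1/L)+2/L+2e_\kappa .
\]
Let $\kappa\to\infty$ using \eqref{eq:large}, and then let $L\to\infty$. The left side tends to $0$ in probability, which proves the theorem.
\end{proof}

The rest of the paper is arranged as follows. Section~\ref{sec:count} is combinatorial and contains the comparison inequality. Section~\ref{sec:conc} draws two consequences from it. Proposition~\ref{prop:walk} is proved in Section~\ref{sec:walk}, and Proposition~\ref{prop:height} and Lemma~\ref{lem:int} in Section~\ref{sec:end}.

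\section{Counting forests with a given ancestral line}\label{sec:count}

Fix non-negative integers $d_1,\dots,d_n$ with $c=\sum_v(1-d_v)\ge1$, and let $s^{(i)}$ be the number of them equal to $i$. A \emph{labelled forest} is a plane forest on the vertex set $[n]=\{1,\dots,n\}$ in which each $v$ has degree $d_v$. Every plane forest with degree sequence $\mathbf s$ has $\prod_i s^{(i)}!$ such labellings. We may therefore regard $\mathbb F(\mathbf s)$ as a uniform labelled forest.

For a permutation $\pi$ of $[n]$, let $W_\pi(i)=\sum_{j\le i}(d_{\pi(j)}-1)$. Call $\pi$ \emph{admissible} if $W_\pi$ first hits $-c$ at time $n$. Listing vertices in depth-first order is a bijection from labelled forests to admissible permutations. For $\tau\in[n]$, let $\pi^\tau=(\pi(\tau+1),\dots,\pi(n),\pi(1),\dots,\pi(\tau))$. For $\nu\in\{0,\dots,c-1\}$, let $\tau(\pi,\nu)$ be the first time that $W_\pi$ hits $\min W_\pi+\nu$. We recall the classical cycle lemma (see \cite[Chapter 6]{Pit}), with its proof.

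\begin{lem}\label{lem:cycle}
The map $(\pi,\nu)\mapsto\pi^{\tau(\pi,\nu)}$ is $n$-to-one onto the admissible permutations. In particular, there are $c\,(n-1)!$ labelled forests.
\end{lem}

\begin{proof}
Write $W=W_\pi$. The rotation $\pi^\tau$ is admissible if and only if $W(j)>W(\tau)-c$ for $\tau\le j\le n$, and $W(j)>W(\tau)$ for $0\le j<\tau$. This says that $W$ reaches a strict new minimum at time $\tau$, and that $W(\tau)<\min W+c$. The downward steps of $W$ have size one, and $\min W\le-c$. So these times are exactly the $c$ distinct times $\tau(\pi,\nu)$. Finally, each admissible permutation equals $\pi^\tau$ for exactly $n$ pairs $(\pi,\tau)$.
\end{proof}

Assume now that $n>c$. A \emph{slot} is a pair $(w,j)$ with $w\in[n]$ and $0\le j<d_w$, so there are $n-c$ slots. A vertex $u$ \emph{occupies} $(w,j)$ if its parent is $w$ and $r(u)=j$. Let $\xi$ be the second coordinate of a uniformly chosen slot, and let $\tilde X_k=\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent copies of $\xi$.

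Given a vertex $v$, let $v_0=v,v_1,\dots,v_{H(v)}$ be the path from $v$ to its root. For $1\le k\le H(v)$, put
\[
X_k(v)=r(v_0)+\dots+r(v_{k-1})=R(v)-R(v_k).
\]

\begin{lem}\label{lem:line}
For every $v\in[n]$, every integer $1\le m\le n/2$, and all sets $A_1,\dots,A_m\subset\mathbb R$,
\[
\PP\big(X_k(v)\in A_k\text{ for some }k\le\min(m,H(v))\big)\le e^{2m^2/n}\,\PP\big(\tilde X_k\in A_k\text{ for some }k\le m\big).
\]
\end{lem}

\begin{proof}
Fix $k\le m$ and slots $(w_1,j_1),\dots,(w_k,j_k)$. Let $E$ be the event that $H(v)\ge k$ and that $v_{i-1}$ occupies $(w_i,j_i)$ for $1\le i\le k$. This event is empty unless $v,w_1,\dots,w_k$ are distinct.

If they are distinct, contract the path $v,w_1,\dots,w_k$ to a single vertex. This vertex takes the place of $w_k$. It inherits, in depth-first order, the $d_v+\sum_i(d_{w_i}-1)$ children of the path that are not on the path. Since the slots are prescribed, there is exactly one way to expand it again. Contraction is therefore a bijection from $E$ to the set of all labelled forests on $n-k$ vertices with the new degrees, and these still have $c$ trees. By Lemma~\ref{lem:cycle},
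\[
\PP(E)=\frac{c\,(n-k-1)!}{c\,(n-1)!}\le\frac1{(n-m)^{k}}\le\frac{(1-m/n)^{-m}}{n^k}\le\frac{e^{2m^2/n}}{(n-c)^k}.
\]
Now $(n-c)^{-k}$ is the probability that $k$ independent uniform slots are the prescribed ones. Sum the bound over all $k\le m$ and all sequences of $k$ slots such that $k$ is the first index $i$ with $j_1+\dots+j_i\in A_i$. This gives the claim.
\end{proof}

\section{Concentration along ancestral lines}\label{sec:conc}

We return to the sequence $(\mathbf s_\kappa)$, so the law of $\xi$ depends on $\kappa$. By Remark~\ref{rmk:deg},
\begin{equation}\label{eq:xi}
a:=\EE\xi=\frac1{n-c}\sum_i\binom i2 s_\kappa^{(i)}\to\frac{\sigma^2}2,\qquad \operatorname{Var}\xi\le a\Delta=o(\sqrt n).
\end{equation}
Moreover $\PP(\xi\ge1)\ge1-p_\kappa^{(0)}-p_\kappa^{(1)}$. This has a positive limit, because $\mathbf p$ has mean $1$ and $p^{(1)}<1$. We may therefore fix $\eta>0$ such that $\EE e^{-\xi}\le e^{-2\eta}$ for all large $\kappa$. Put $\ell=\lfloor n^{1/4}\rfloor$.

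The first estimate is precise, but concerns only most vertices.

\begin{lem}\label{lem:most}
Fix $K,\eps>0$. The expected number of vertices $v$ with $H(v)\le K\sqrt n$ and $|R(v)-aH(v)|>\eps\sqrt n$ is $o(n)$.
\end{lem}

\begin{proof}
Such a vertex is not a root, and $R(v)=X_{H(v)}(v)$. Apply Lemma~\ref{lem:line} with $m=\lfloor K\sqrt n\rfloor$ and $A_k=\{x:|x-ak|>\eps\sqrt n\}$. By Kolmogorov's inequality, each $v\in[n]$ is counted with probability at most
\[
e^{2K^2}\,\PP\Big(\max_{k\le m}|\tilde X_k-ak|>\eps\sqrt n\Big)\le e^{2K^2}\,\frac{m\operatorname{Var}\xi}{\eps^2n}.
\]
This tends to $0$ by \eqref{eq:xi}.
\end{proof}

The second estimate is crude, but holds everywhere.

\begin{lem}\label{lem:all}
With probability tending to $1$,
\begin{equation}\label{eq:all}
H(v)-H(u)\le\frac{R(v)-R(u)}{\eta}+\ell\qquad\text{for all }u\preceq v .
\end{equation}
\end{lem}

\begin{proof}
Markov's inequality gives $\PP(\tilde X_\ell\le\eta\ell)\le e^{\eta\ell}(\EE e^{-\xi})^\ell\le e^{-\eta\ell}$. Apply Lemma~\ref{lem:line} with $m=\ell$, $A_\ell=(-\infty,\eta\ell]$ and the other sets empty. The probability that some $v$ has $H(v)\ge\ell$ and $X_\ell(v)\le\eta\ell$ is then at most $ne^{2\ell^2/n-\eta\ell}$, which tends to $0$.

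Outside this event, $R$ increases by at least $\eta\ell$ over any $\ell$ consecutive generations of an ancestral line, and it never decreases along such a line. Hence, for $u\preceq v$,
\[
R(v)-R(u)\ge\eta\ell\Big\lfloor\frac{H(v)-H(u)}{\ell}\Big\rfloor\ge\eta\big(H(v)-H(u)-\ell\big).\qedhere
\]
\end{proof}

\section{Convergence of the Lukasiewicz walk}\label{sec:walk}

As in \cite{Lei}, we rotate a bridge at a random level. Let $\mathcal C_0$ be the space of continuous functions $b$ on $[0,1]$ with $b(0)=0$, with the uniform norm. Extend each $b\in\mathcal C_0$ to $[0,2]$ by $b(1+t)=b(1)+b(t)$. For $u,t\in[0,1]$ and $y\ge0$, put
\[
\theta_ub(t)=b(u+t)-b(u),\qquad T(b,y)=\inf\Big\{t\in[0,1]:b(t)\le\min_{[0,1]}b+y\Big\}.
\]
By uniform continuity, the map $(b,u)\mapsto\theta_ub$ is continuous. Let $B^{br}$ be a standard Brownian bridge from $0$ to $0$. We quote two results.

\begin{thm}[{\cite[Theorem 24.1]{Bil}}]\label{thm:bil}
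For each $\kappa$, let $x_1,\dots,x_n$ be real numbers with $\sum x_v=0$ and $\sum x_v^2=1$, and suppose that $\max_v|x_v|\to0$ as $\kappa\to\infty$. If $\pi$ is a uniform permutation of $[n]$, then $(\sum_{j\le nt}x_{\pi(j)},\,0\le t\le1)$ converges in distribution to $B^{br}$ in $D[0,1]$.
\end{thm}

\begin{thm}[{\cite[Theorem 7]{BCP}}]\label{thm:bcp}
Let $b(t)=B^{br}(t)-\lambda t$, and let $y$ be uniform on $[0,\lambda]$ and independent of $b$. Then $\theta_{T(b,y)}b$ has the law of $F$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Let $\pi$ and $\nu$ be independent and uniform, in the notation of Section~\ref{sec:count}. Interpolate $W_\pi$ linearly, and put
\[
b_\kappa(t)=\frac{W_\pi(nt)}{\sigma_\kappa\sqrt n},\qquad y_\kappa=\frac{\nu}{\sigma_\kappa\sqrt n}.
\]
By Lemma~\ref{lem:cycle}, $f_\kappa$ has the law of $\theta_{T(b_\kappa,y_\kappa)}b_\kappa$.

The numbers $d_v-1+c/n$ have sum zero. By Remark~\ref{rmk:deg}, they are uniformly $o(\sqrt n)$, and the sum of their squares is $\sum_v(d_v-1)^2-c^2/n\sim\sigma^2n$. Theorem~\ref{thm:bil} applies to them after normalization. Since the steps are uniformly small and $c/(\sigma_\kappa\sqrt n)\to\lambda$, we obtain $(b_\kappa,y_\kappa)\xrightarrow{d}(b,y)$ in $\mathcal C_0\times[0,\infty)$, with $(b,y)$ as in Theorem~\ref{thm:bcp}.

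By that theorem and the continuous mapping theorem, it remains to check that $T$ is almost surely continuous at $(b,y)$. If $\|b'-b\|_\infty+|y'-y|\le\eps<y/2$, then
\[
T(b,y+2\eps)\le T(b',y')\le T(b,y-2\eps).
\]
So $T$ is continuous at $(b,y)$ unless $y$ is $0$ or one of the countably many discontinuities of the monotone function $T(b,\cdot)$. This has probability zero, since $y$ has a density and is independent of $b$.
\end{proof}

\section{Proof of Proposition~\ref{prop:height} and Lemma~\ref{lem:int}}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Let $\Omega(\delta)=\max\{|R_i-R_j|:|i-j|\le\delta n\}$. By Proposition~\ref{prop:walk}, $Y_\kappa\xrightarrow{d}Y$ in $C[0,1]$. Hence $n^{-1/2}\max_iR_i$ is tight, and
\begin{equation}\label{eq:mod}
\lim_{\delta\to0}\limsup_{\kappa\to\infty}\PP\big(\Omega(\delta)>\eps\sqrt n\big)=0\qquad\text{for all }\eps>0.
\end{equation}
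Taking $u$ to be a root in Lemma~\ref{lem:all}, we see that $n^{-1/2}\max_iH_i$ is also tight. In view of \eqref{eq:xi}, it is therefore enough to prove the proposition with $a$ in place of $\sigma_\kappa^2/2$.

Fix $\eps,\delta>0$, and call an index $i\in\{0,\dots,n\}$ \emph{good} if $|R_i-aH_i|\le\eps\sqrt n$. By Lemma~\ref{lem:most}, Markov's inequality and the tightness of $n^{-1/2}\max_iH_i$, with probability tending to $1$ all but at most $\delta n$ indices are good. Assume that this occurs and that \eqref{eq:all} holds. Put $\rho=\Omega(\delta)/\eta+\ell$. We claim that
\begin{equation}\label{eq:up}
H_j\le H_i+\rho\qquad\text{whenever }0\le i\le j\le n\text{ and }j-i\le\delta n .
\end{equation}

This is clear for $j=n$. For $j<n$, let $k\in[i,j]$ be the smallest index at least $i$ such that $u_k\preceq u_j$. We first show that $H_k\le H_i$, which is obvious if $u_k$ is a root. Otherwise, the parent of $u_k$ has index less than $i$, by minimality of $k$. The strict descendants of a vertex form a block immediately after it in depth-first order. So $u_i$ is a strict descendant of that parent, and again $H_k\le H_i$. Now \eqref{eq:all} gives
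\[
H_j-H_i\le H_j-H_k\le\frac{R_j-R_k}{\eta}+\ell\le\rho,
\]
which proves \eqref{eq:up}.

The indices $0$ and $n$ are good, and so is at least one of any $\lfloor\delta n\rfloor+1$ consecutive indices. Every $i$ therefore lies between good indices $i'\le i\le i''$, each within $\delta n$ of $i$. By \eqref{eq:up},
\[
H_{i''}-\rho\le H_i\le H_{i'}+\rho .
\]
Both $aH_{i'}$ and $aH_{i''}$ are within $\eps\sqrt n+\Omega(\delta)$ of $R_i$. Consequently, with probability tending to $1$,
\[
\max_i|R_i-aH_i|\le\eps\sqrt n+(1+a/\eta)\,\Omega(\delta)+a\ell .
\]
Since $\ell=o(\sqrt n)$ and $\eps,\delta$ are arbitrary, the proposition follows from \eqref{eq:mod}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
The function $Y_\kappa$ vanishes at both ends of a tree interval, and $\underline{f_\kappa}$ decreases by only $1/(\sigma_\kappa\sqrt n)$ across it. Suppose that tree intervals converge, along a subsequence, to an interval with endpoints $x\le x'$. Then $Y(x)=Y(x')=0$, and $\underline F$ is constant on $[x,x']$. By (F1), such a limit is either a single zero of $Y$ or an excursion interval.

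For each $l$, let $J'_{\kappa,l}$ be a tree interval whose closure contains the midpoint of $I_l$. Since $Y$ is positive at that point, the only possible subsequential limit of $J'_{\kappa,l}$ is $I_l$. By compactness, $J'_{\kappa,l}\to I_l$.

Now fix $L$, and consider a longest tree interval other than $J'_{\kappa,1},\dots,J'_{\kappa,L}$. Any subsequential limit of these is either a point or an excursion interval disjoint from $I_1,\dots,I_L$. So it has length at most $|I_{L+1}|$. By (F2), $|I_1|>\dots>|I_{L+1}|$. Hence $J_{\kappa,l}=J'_{\kappa,l}$ for all $l\le L$ once $\kappa$ is large.
\end{proof}

\appendix
\section{Proof of Remark~\ref{rmk:deg}}

By Scheff\'e's lemma, $\sum_i(1+i^2)|p_\kappa^{(i)}-p^{(i)}|\to0$. Hence $\sum_i Q(i)p_\kappa^{(i)}\to\sum_iQ(i)p^{(i)}$ for every polynomial $Q$ of degree at most $2$. In particular, the mean of $\mathbf p$ is $\lim(1-c_\kappa/n_\kappa)=1$. So $\sum_i i(i-1)p^{(i)}=\sum_i(i-1)^2p^{(i)}=\sigma^2$, and this is positive because $p^{(1)}<1$. Finally, for every $M$,
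\[
\frac{\Delta_\kappa^2}{n_\kappa}\le\frac{M^2}{n_\kappa}+\sum_{i>M}i^2p_\kappa^{(i)}\xrightarrow[\kappa\to\infty]{}\sum_{i>M}i^2p^{(i)} .
\]
Letting $M\to\infty$ gives $\Delta_\kappa=o(\sqrt{n_\kappa})$.\qed

\end{document}
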